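\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\nm}[1]{\left\|#1\right\|_\vartheta}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Prob}{Prob}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\title{Universality and the optimal error term for zeta zeroes of Artin--Schreier covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the number of zeta zeroes of an Artin--Schreier cover $Y^p-Y=f(X)$ with angle in a given interval, over a fixed finite field. Bucur, David, Feigon, Lal\'in and Sinha proved a central limit theorem for uniformly distributed $f$ of growing degree. We show that the error at $x$ standard deviations is $O(e^{-x^2/2}/\sigma)$, where $\sigma^2$ is the asymptotic variance and $x=O(\sigma)$. This is best possible. The same estimate holds for independent coefficients with arbitrary nondegenerate laws, even if a proportion $\tau$ of them, in arbitrary positions, is prescribed. One may take any $\tau<1/4$ over every field, and any $\tau<1/2$ over a large enough field. In odd characteristic the estimate fails for $\tau=1/2$.
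\end{abstract}

\maketitle

\section{Introduction}

When the finite field is fixed and the genus grows, statistical questions about a family of curves are usually approached through character sums. Kurlberg and Rudnick \cite{kr} treated point counts of hyperelliptic curves in this way, and Faifman and Rudnick \cite{fr} showed that the number of zeta zeroes of such a curve in an arc has Gaussian fluctuations. Bucur, David, Feigon, Lal\'in and Sinha \cite{bdfls} proved the corresponding theorem for Artin--Schreier covers of $p$-rank $0$ in odd characteristic. It was extended in \cite{bdfl} to the ordinary covers and to some other families. Other work on Artin--Schreier $L$-functions concerns local statistics \cite{entin, ep} and moments \cite{fjl}.

The central limit theorems of \cite{bdfls, bdfl} carry no error term, and they require the uniform distribution on the family. In this paper we find the exact order of the error term, and we show that it persists for distributions which are very far from uniform.

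We first fix notation. Let $\F_q$ have characteristic $p$, where $p=2$ is allowed. Let
\[f=a_dX^d+\dots+a_0\in\F_q[X],\qquad a_d\ne0,\quad p\nmid d,\]
and put $n=d-1$. The cover $C_f:Y^p-Y=f(X)$ has genus $g=(p-1)n/2$. With $e(x)=e^{2\pi \ii x}$ and $\psi(a)=e(a/p)$, the numerator of its zeta function is the product over $h\in\F_p^*$ of
\begin{equation}\label{factor}
L(u,f,\psi^h)=\prod_{j=1}^{n}\big(1-\sqrt q\,e(\theta_j(f,\psi^h))u\big),\qquad \theta_j(f,\psi^h)\in[-1/2,1/2).
\end{equation}
For an interval $\I\subset[-1/2,1/2)$ with endpoints $\alpha<\beta$, let $N_\I(C_f)$ be the number of these $2g$ angles in $\I$, and define $\sigma\ge0$ by
\begin{equation}\label{sigma}
\sigma^2=\frac{p-1}{\pi^2}\sum_{k=1}^n\frac{(\sin2\pi k\beta-\sin2\pi k\alpha)^2}{k}.
\end{equation}
If $\I$ is symmetric about $0$ and $1/d\le|\I|\le1/2$, then $\sigma^2=\frac{2(p-1)}{\pi^2}\log(d|\I|)+O(1)$.

Now let the $a_j$ be independent random variables. An index $j$ is \emph{$\eta$-free} if $a_j$ lies in each coset of each proper additive subgroup of $\F_q$ with probability at most $1-\eta$. For $q=p$ this only says that no value has probability above $1-\eta$. We call $f$ \emph{$(\tau,\eta)$-random} if there is a set $\mathcal J\subset[1,d]$ of at least $\eta d$ consecutive integers such that, among the $j\in\mathcal J$ prime to $p$, a proportion at most $\tau$ fail to be $\eta$-free. The other coefficients may have any law, and in particular they may be prescribed. The uniform distribution on the family
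\[\mathcal F_d'=\{f:\deg f=d,\ a_{pk}=0\text{ for all }k\ge1\}\]
of \cite{bdfls} is $(0,1/2)$-random. We write $\Phi$ for the standard Gaussian distribution function, and set
\[\tau_q=\max\left\{\frac14,\ \frac12-\frac2{\sqrt{\log_2q}}\right\}.\]

\begin{thm}\label{mainthm}
Fix $\F_q$, $0\le\tau<\tau_q$, $\eta>0$ and $A>0$. Let $f$ be a $(\tau,\eta)$-random polynomial and let $\I$ be any interval with $\sigma\ge1$. Then for $|x|\le A\sigma$,
\[\Prob\left(\frac{N_\I(C_f)-2g|\I|}{\sigma}\le x\right)=\Phi(x)+O\left(\frac{e^{-x^2/2}}{\sigma}\right).\]
The implied constant depends only on $q,\tau,\eta$ and $A$.
\end{thm}

For instance, the theorem applies to the curves $Y^p-Y=\sum_{j\le d}\pm X^j$ over $\F_p$, $p$ odd. It also applies to any fixed $f$ in which only the lowest one percent of the coefficients are resampled uniformly. The limit $1/2$ of $\tau_q$ cannot be raised: for odd $p$ and every $q$, the theorem is false with $\tau=1/2$ (Proposition \ref{odd}).

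Since $N_\I(C_f)$ is an integer, the error term is attained within $O(1/\sigma)$ of every $x$. We therefore obtain the exact rate of convergence and the exact range of Gaussian tails. Both are new already for $\mathcal F_d'$.

\begin{cor}\label{cor}
In the situation of Theorem \ref{mainthm}, put $N^*=(N_\I(C_f)-2g|\I|)/\sigma$.
\begin{itemize}
\item[(a)] We have $\sup_x|\Prob(N^*\le x)-\Phi(x)|\asymp1/\sigma$.
\item[(b)] For $0\le x\le\sigma$ we have
\[\frac{\Prob(\pm N^*>x)}{1-\Phi(x)}=1+O\left(\frac{1+x}\sigma\right).\]
As $\sigma\to\infty$, this ratio tends to $1$ uniformly on $0\le x\le x_0$ if and only if $x_0=o(\sigma)$.
\end{itemize}
\end{cor}

The same rate holds for every type of ramification. Let $\mathcal D=\sum d_vv$ be a nonzero effective divisor on $\mathbb P^1_{\F_q}$ whose nonzero multiplicities are prime to $p$. Let $\mathcal F_{\mathcal D}$ be the set of $f\in\F_q(X)$ with polar divisor $\mathcal D$. Then \eqref{factor} and $2g=(p-1)n$ hold with $n=\sum_{v\in\mathcal D}(d_v+1)\deg v-2$, and we keep the definition \eqref{sigma}.

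\begin{thm}\label{strata}
Fix $\F_q$ of odd characteristic, and let $f$ be uniform on $\mathcal F_{\mathcal D}$. Uniformly in $\mathcal D$ and in intervals $\I$ with $\sigma\ge1$,
\[\sup_x\left|\Prob\left(\frac{N_\I(C_f)-2g|\I|}{\sigma}\le x\right)-\Phi(x)\right|\asymp\frac1\sigma.\]
The same holds for the family of all Artin--Schreier covers of $\mathbb P^1_{\F_q}$ of genus $g$, and for each of its nonempty $p$-rank strata.
\end{thm}

Theorem \ref{mainthm} is a special case of a result which also covers individual $L$-functions and several intervals at once. Let $\phi=(\phi_h)_{h\in\F_p^*}$ be a tuple of real integrable functions on $\mathbb R/\mathbb Z$, and set
\[N_\phi(f)=\sum_h\Big(\sum_{j=1}^n\phi_h(\theta_j(f,\psi^h))-n\widehat\phi_h(0)\Big),\]
\[b_h(k)=\widehat\phi_h(k)+\widehat\phi_{-h}(-k),\qquad\sigma_\phi^2=\sum_{k=1}^nk\sum_h|b_h(k)|^2.\]
We call $\phi$ a \emph{step tuple of size $B$} if each $\phi_h$ is a linear combination of characteristic functions of intervals, with coefficients of total absolute value at most $B$.

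\begin{prop}\label{prop}
Let $f$ be as in Theorem \ref{mainthm}, and let $\phi$ be a step tuple of size $B$ with $\sigma_\phi\ge1$. Then for $|x|\le A\sigma_\phi$,
\[\Prob(N_\phi(f)\le x\sigma_\phi)=\Phi(x)+O_{q,\tau,\eta,A,B}\big(e^{-x^2/2}/\sigma_\phi\big).\]
\end{prop}

\begin{rem}
The main theorem of \cite{bdfls} is stated for general intervals, but its proof treats symmetric ones, and the variance does depend on the position of $\I$. By Lemma \ref{variance}, it is half as large for a fixed interval in general position. For $\I=[0,1/2)$ we even have $\sigma=0$.
\end{rem}

The closest quantitative results are over number fields. For the argument of $\zeta$, the classical error term in Selberg's theorem has the shape $(\log\sigma)/\sigma$; see \cite{tsang}. Hagen and Heap \cite{hh} recently obtained asymptotically Gaussian tails for $\log|\zeta|$ when $x=o(\sigma)$. Hughes \cite{hughes} found the order of magnitude of the tails of $\arg L(1/2+\ii t,\chi)$ when $x=O(\sigma)$.

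We use several ideas from this literature. The division of the primes into blocks and the truncated exponentials are due to Harper \cite{harper} and to Radziwi\l\l{} and Soundararajan \cite{rs}. The majorant in Lemma \ref{local} follows \cite{abr} and \cite[Section 3]{hh}, and one-sided approximations of varying length are used as in \cite{hughes}. The use of H\"older's inequality on blocks of coefficients comes from work on random polynomials, in particular \cite{bkk}. Our notion of a free index appears in \cite{hpx}.

Two further ingredients are needed here. First, once coefficients are prescribed, the values of $f$ at different primes need not be even approximately independent. Theorem \ref{criterion} replaces independence by the boundedness of one weighted sum of character averages. Second, to check this bound for $\tau\ge 1/4$, we estimate the dimension of a variety of linear recurrences with prescribed zeroes (Lemma \ref{count}).

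Two natural questions are not settled by this paper. We do not know whether Theorem \ref{mainthm} holds for $\tau_q\le\tau<1/2$. Also, Corollary \ref{cor} gives the asymptotic probability that $N_\I(C_f)$ lies in a range of any growing length near the mean, but not the probability of a single value.

\subsection{Outline of the article}
Section \ref{explicit} recalls the explicit formula and estimates $\sigma$. In Section \ref{trig} we bound $N_\phi(f)$ from both sides by sums over primes. Section \ref{averages} treats character averages, and is the only place where the law of $f$ enters. In Sections \ref{moments} and \ref{gauss} we prove a general Gaussian approximation theorem. The results above are deduced in Section \ref{proof}.

\section{The explicit formula and the variance}\label{explicit}

Implied constants may depend on $q$ and on the parameters declared fixed. We denote the average over $f$ by $\langle\,\cdot\,\rangle$. A prime is a monic irreducible $P\in\F_q[X]$, and $|P|=q^{\deg P}$. The number of primes of degree $k$ is at most $q^k/k$, and equals $q^k/k+O(q^{k/2}/k)$.

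Let $f\in\mathcal F_{\mathcal D}$; polynomials are the case $\mathcal D=d\cdot\infty$. If the place $P$ is not a pole, let $t_P\in\F_p$ be the absolute trace of the value of $f$ in the residue field of $P$. Then
\[L(u,f,\psi^h)=\prod_{P\notin\mathcal D}\big(1-\psi(ht_P)u^{\deg P}\big)^{-1},\]
and \eqref{factor} is Weil's theorem; see \cite[Sections 1 and 2]{bdfl}. For a tuple $\phi$, define a real function of $t_P$ by
\begin{equation}\label{Lambda}
\Lambda_P(\phi)=-\deg P\sum_{r\ge1}|P|^{-r/2}\sum_hb_h(r\deg P)\,\psi(hrt_P).
\end{equation}
The following is a form of \cite[Lemma 3.1]{bdfls}.

\begin{lem}\label{formula}
If the $\phi_h$ are real trigonometric polynomials of degree at most $K$, then $N_\phi(f)=\sum_P\Lambda_P(\phi)$, where $P$ runs over the places $P\notin\mathcal D$ of degree at most $K$.
\end{lem}

\begin{proof}
Comparing the logarithms of the two products for $L(u,f,\psi^h)$ gives, for $k\ge1$,
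\[\sum_je(k\theta_j(f,\psi^h))=-q^{-k/2}\sum_{r\deg P=k}\deg P\,\psi(hrt_P).\]
Insert this identity and its complex conjugate in the Fourier expansion of $\phi_h$, and sum over $h$.
\end{proof}

If every $\phi_h$ is the characteristic function of $\I$, then $b_h(k)=(\sin2\pi k\beta-\sin2\pi k\alpha)/\pi k$. In this case $N_\phi(f)=N_\I(C_f)-2g|\I|$ and $\sigma_\phi=\sigma$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$, and put
\[\ell(x)=\log(1+n\|x\|),\qquad\rho=\min\big\{\|\beta-\alpha\|,\ \max(\|2\alpha\|,\|2\beta\|)\big\}.\]

\begin{lem}\label{variance}
For this tuple, $|b_h(k)|\ll\min(\rho,1/k)$. Moreover
\[\sigma^2=\frac{p-1}{\pi^2}\Big(\ell(\beta-\alpha)+\tfrac12\ell(2\alpha)+\tfrac12\ell(2\beta)-\ell(\alpha+\beta)\Big)+O(1),\]
and $1+\sigma^2\asymp\log(2+n\rho)$. In particular, $\sigma\to\infty$ if and only if $n\rho\to\infty$.
\end{lem}

\begin{proof}
The difference $|\sin2\pi k\beta-\sin2\pi k\alpha|$ is at most $2\pi k\|\beta-\alpha\|$, and also at most $\pi k(\|2\alpha\|+\|2\beta\|)$. This gives the first claim and the upper bound for $\sigma^2$. The formula follows from the standard estimate $\sum_{k\le n}(1-\cos2\pi kx)/k=\ell(x)+O(1)$ and the identity
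\[(\sin b-\sin a)^2=(1-\cos(b-a))+\tfrac12(1-\cos2a)+\tfrac12(1-\cos2b)-(1-\cos(a+b)).\]
Finally, $\ell(\alpha+\beta)\le\max\{\ell(2\alpha),\ell(\beta-\alpha)\}+\log2$, and the same holds with $2\beta$ in place of $2\alpha$. Averaging these two inequalities shows that the expression in parentheses in the lemma is at least $\frac12\log(1+n\rho)-\log2$.
\end{proof}

\section{Beurling--Selberg approximation}\label{trig}

Let $\PP$ be the set of primes $P\ne X$ of degree at most $n$ which are not poles. From now on, sums over $P$ are restricted to $\PP$ unless we say otherwise. The \emph{mean} of a function on $\F_p$ always refers to the uniform measure on $\F_p$, and not to the law of $t_P$.

\begin{lem}\label{sandwich}
Assume that $\mathcal D=d\cdot\infty$ or that $p$ is odd. Let $\phi$ be a step tuple of size $B$, and put $N=N_\phi(f)$. There are a constant $C_0=C_0(q,B)$ and real functions $Y_P$, $W^\pm_{K,P}$ of mean zero on $\F_p$, independent of $f$, such that for all real $0<K\le n$,
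\begin{equation}\label{sizes}
|Y_P|\le C_0|P|^{-1/2},\qquad|W^\pm_{K,P}|\le C_0\frac{\deg P}K|P|^{-1/2},
\end{equation}
\begin{equation}\label{twosided}
\pm\Big(N-\sum_{\deg P\le K}Y_P(t_P)\Big)\le\sum_{\deg P\le K}W^\pm_{K,P}(t_P)+\frac{C_0n}K.
\end{equation}
The mean $v_P$ of $Y_P^2$ satisfies
\begin{equation}\label{vP}
v_P=\frac{(\deg P)^2}{|P|}\sum_h|b_h(\deg P)|^2+O(|P|^{-3/2}).
\end{equation}
\end{lem}

\begin{proof}
The characteristic function of an interval has a trigonometric majorant and minorant of degree at most $K$, each at $L^1$ distance $1/(\lfloor K\rfloor+1)$ from it \cite[Chapter 1]{M}. (For $K<1$ these are constants.) Hence there are trigonometric polynomials $\phi_h^-\le\phi_h\le\phi_h^+$ of degree at most $K$ with $\int|\phi_h^\pm-\phi_h|\le B/K$. By Lemma \ref{formula},
\[\pm N\le\pm\sum_{\deg P\le K}\big(\Lambda_P(\phi)+\Lambda_P(\phi^\pm-\phi)\big)+O(n/K).\]
Here the places $X$ and $\infty$ contribute $O(1)$ and have been absorbed in the error term.

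Let $Y_P$ and $W^\pm_{K,P}$ be obtained from $\Lambda_P(\phi)$ and $\pm\Lambda_P(\phi^\pm-\phi)$ by subtracting their means. The $k$th Fourier coefficient of $\phi_h$ is $O(1/|k|)$, and every Fourier coefficient of $\phi_h^\pm-\phi_h$ is $O(1/K)$. This gives \eqref{sizes}. Parseval's identity for the term $r=1$ of \eqref{Lambda} gives \eqref{vP}.

It remains to check that the subtracted means add up to $O(1)$. Only the terms of \eqref{Lambda} with $p\mid r$ have nonzero mean. For $\phi^\pm-\phi$ they contribute $\ll\sum_{\deg P\le K}\deg P/(K|P|)\ll1$. For $\phi$, the terms with $r\ge3$ contribute $\ll\sum_P|P|^{-3/2}\ll1$. If $p=2$ there are also the terms with $r=2$, which contribute $-\sum_{k\le K}b_1(2k)+O(1)$. This is $O(1)$ because the sums $\sum_{k\le K}\sin(kx)/k$ are uniformly bounded.
\end{proof}

\section{Character averages}\label{averages}

For $\xi=(\xi_P)\in\F_p^{\PP}$, write $\xi\cdot t=\sum_P\xi_Pt_P$ and $\deg\xi=\sum_{\xi_P\ne0}\deg P$. In this section we prove bounds of the form
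\begin{equation}\label{mass}
\sum_{\deg\xi\le\delta n}q^{-\vartheta\deg\xi}\,\big|\langle\psi(\xi\cdot t)\rangle\big|\le C_0,\qquad\text{with }0\le\vartheta<\tfrac12\text{ and }0<\delta\le1.
\end{equation}

\subsection{Polynomials with independent coefficients}
Attach to $\xi$ the power sums
\[s_j(\xi)=\sum_P\xi_P\sum_{P(x)=0}x^j\in\F_q.\]
Then $\xi\cdot t=\sum_j\tr(a_js_j(\xi))$, where $\tr$ is the trace from $\F_q$ to $\F_p$. Suppose that $j$ is $\eta$-free and $s\ne0$. Then $\tr(a_js)$ takes no value with probability above $1-\eta$, so two independent copies of it differ with probability at least $\eta$. It follows that $|\langle\psi(\tr(a_js))\rangle|\le\kappa$ for some $\kappa=\kappa(p,\eta)\in(0,1)$. By independence,
\begin{equation}\label{weight}
|\langle\psi(\xi\cdot t)\rangle|\le\kappa^{\#\{j\ :\ j\text{ is $\eta$-free},\ s_j(\xi)\ne0\}}.
\end{equation}
We must therefore count the $\xi$ for which many power sums vanish. A \emph{window} of length $L$ is a set of the form $\{j_0+pi:0\le i<L\}$.

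\begin{lem}\label{count}
Let $m,D\ge1$, let $\mathcal W$ be a window of length $(m+1)D$, and let $T\subset\mathcal W$. Let $\nu(T)$ be the number of $\xi$ of degree $D$ with $s_j(\xi)=0$ for all $j\in\mathcal W\setminus T$.
\begin{itemize}
\item[(a)] We have $\nu(T)\le q^{|T|}$.
\item[(b)] For every $\epsilon>0$ we have $\nu(T)\ll_{q,\epsilon}q^{\epsilon D}\,2^{mD}q^{|T|/m}$.
\end{itemize}
\end{lem}

\begin{proof}
Identify $\mathcal W$ with $\{0\le i<(m+1)D\}$. Let $x_1,\dots,x_D$ be the roots of the primes in the support of $\xi$. They are nonzero because $X\notin\PP$. Thus
\begin{equation}\label{recurrence}
s_{j_0+pi}(\xi)=\sum_{l=1}^Dc_ly_l^i,
\end{equation}
where the $y_l=x_l^p$ are distinct, and $c_l=\xi_Px_l^{j_0}\ne0$ for the prime $P$ with root $x_l$.

(a) Suppose that $\xi$ and $\xi'$ have degree $D$ and the same power sums on $\mathcal W$. Then $\xi-\xi'$ gives a sum like \eqref{recurrence} with at most $2D$ terms, which vanishes for $2D$ consecutive values of $i$. The Vandermonde determinant shows that $\xi=\xi'$. So the $\xi$ counted by $\nu(T)$ are determined by their power sums on $T$.

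(b) The polynomial $Q=\prod_l(X-y_l)\in\F_q[X]$ determines the support of $\xi$. By the divisor bound, each support carries $O(q^{\epsilon D})$ vectors $\xi$. It is therefore enough to show that at most $2^{mD}q^{|T|/m}$ polynomials $Q$ occur.

We use three standard facts about affine varieties over $\overline\F_q$. The degrees of the irreducible components of a set cut out by $r$ equations of degree at most $2$ add up to at most $2^r$ \cite{heintz}. The closure of a linear image of an irreducible variety has degree at most that of the variety \cite{heintz}. An irreducible variety of dimension $b$ and degree $e$ has at most $eq^b$ points with coordinates in $\F_q$; this follows from B\'ezout's inequality on intersecting with the hypersurfaces $X_i^q=X_i$ (see \cite{hs}).

Let $V\subset\mathbb A^D\times\mathbb A^{|T|}$ be the set of pairs $(Q,s)$ in which $Q$ is monic of degree $D$, and $s$ is a sequence on $\mathcal W$, supported on $T$, that satisfies the linear recurrence with characteristic polynomial $Q$. It is cut out by $mD$ equations of degree at most $2$. If $Q$ has distinct roots $y_l$, then $s_i=\sum_lc_ly_l^i$ for unique $c_l$, and
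\[\det(s_{i+i'})_{0\le i,i'<D}=\operatorname{disc}(Q)\prod_lc_l.\]
So the $y_l$ are distinct and the $c_l$ are all nonzero on an open subset $V^\circ\subset V$. This subset contains the points coming from \eqref{recurrence}. Take an irreducible component of $V$ which meets $V^\circ$, let $V'$ be the closure of its projection to $\mathbb A^D$, and let $b=\dim V'$. By the three facts above, it suffices to prove that $bm\le|T|$.

Now let $y_1,\dots,y_D$ be the roots of the generic point of $V'$. They are distinct, and $\mathbb K=\overline\F_q(y_1,\dots,y_D)$ has transcendence degree $b$. The linear system
\[\sum_lc_ly_l^i=0\qquad(i\in\mathcal W\setminus T)\]
has a solution with all $c_l\ne0$ over an extension of $\mathbb K$. Since $\mathbb K$ is infinite, it has such a solution over $\mathbb K$, and we fix one. Since $\overline\F_q$ is perfect, a separating transcendence basis of $\mathbb K$ can be chosen among the generators, say $y_1,\dots,y_b$. Consider the sequences
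\[\mathbf e_{l,\mu}=\left(\binom i\mu y_l^{i-\mu}\right)_{i\in\mathcal W},\qquad1\le l\le D,\quad0\le\mu\le m.\]
They form a basis of $\mathbb K^{\mathcal W}$, because no nonzero polynomial of degree less than $(m+1)D$ vanishes to order $m+1$ at every $y_l$.

Fix $k\le b$. By Hensel's lemma, the substitution $y_k\mapsto y_k+\varepsilon$, with the other elements of the transcendence basis fixed, extends to a homomorphism $\mathbb K\to\mathbb K[[\varepsilon]]$ which is the identity modulo $\varepsilon$. Apply it to the sequence $(\sum_lc_ly_l^i)_{i\in\mathcal W}$, and let $\mathbf s_{k,\mu}$ be the coefficient of $\varepsilon^\mu$, for $1\le\mu\le m$. This sequence is supported on $T$, and it is a linear combination of the $\mathbf e_{l,\mu'}$ with $\mu'\le\mu$. The coefficient of $\mathbf e_{k,\mu}$ is $c_k\ne0$. The coefficient of $\mathbf e_{l,\mu'}$ is zero if $l\le b$, $l\ne k$ and $\mu'\ge1$. By triangularity, the $bm$ sequences $\mathbf s_{k,\mu}$ are linearly independent. Hence $bm\le|T|$.
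\end{proof}

\begin{prop}\label{masspoly}
Let $f$ be $(\tau,\eta)$-random with $\tau<\tau_q$. Then \eqref{mass} holds with $\vartheta,\delta,C_0$ depending only on $q,\tau,\eta$.
\end{prop}

\begin{proof}
If $\tau<1/4$, take $m=1$ and $c=0$. Otherwise take $m=\lfloor\sqrt{\log_2q}\rfloor$ and $c=m/\log_2q$; then both $c$ and $\tau/m$ are at most $1/\sqrt{\log_2q}$. In either case Lemma \ref{count} gives
\begin{equation}\label{exponent}
\nu(T)\ll q^{(c+\epsilon)D+|T|/m},\qquad\text{and}\qquad c+\tau\frac{m+1}m<\frac12.
\end{equation}

Let $1\le D\le\delta n$ and $L=(m+1)D$. Divide the indices in $\mathcal J$ prime to $p$ into $M$ disjoint windows of length $L$, leaving out fewer than $pL$ indices. By taking $\delta$ small we can make $M$ as large as we wish, uniformly in $D$. Let $T_{\mathcal W}$ be the set of indices in the window $\mathcal W$ which are not $\eta$-free. Then $\sum_{\mathcal W}|T_{\mathcal W}|\le\tau(M+p)L$.

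Let $w_{\mathcal W}(\xi)$ be the number of $j\in\mathcal W\setminus T_{\mathcal W}$ with $s_j(\xi)\ne0$. Sorting $\xi$ according to the set $U$ of these $j$, we get
\[\sum_{\deg\xi=D}\kappa^{Mw_{\mathcal W}(\xi)}\le\sum_{U\subset\mathcal W\setminus T_{\mathcal W}}\kappa^{M|U|}\nu(T_{\mathcal W}\cup U)\ll q^{(c+\epsilon)D+|T_{\mathcal W}|/m}(1+q\kappa^M)^L.\]
By \eqref{weight} and H\"older's inequality,
\[\sum_{\deg\xi=D}|\langle\psi(\xi\cdot t)\rangle|\le\prod_{\mathcal W}\Big(\sum_{\deg\xi=D}\kappa^{Mw_{\mathcal W}(\xi)}\Big)^{1/M}\ll q^{(c+\epsilon)D+\tau(1+p/M)L/m}(1+q\kappa^M)^L.\]
If $\epsilon$ and $\delta$ are small enough, \eqref{exponent} shows that this is $O(q^{\vartheta'D})$ for a fixed $\vartheta'<1/2$. Choose $\vartheta\in(\vartheta',1/2)$ and sum over $D$.
\end{proof}

\subsection{Rational functions with given poles}

\begin{prop}\label{massrat}
If $f$ is uniform on $\mathcal F_{\mathcal D}$, then \eqref{mass} holds with $\vartheta=0$, $\delta=1/12$ and $C_0=C_0(q)$.
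\end{prop}

\begin{proof}
Let $\omega$ be the number of places in $\mathcal D$. By inclusion-exclusion, a sum over $\mathcal F_{\mathcal D}$ is an alternating sum of $2^\omega$ sums over Riemann--Roch spaces $H^0(\mathcal D')$ with $0\le\mathcal D'\le\mathcal D$. In particular,
\[|\mathcal F_{\mathcal D}|=q^{\deg\mathcal D+1}\prod_{v\in\mathcal D}(1-q^{-\deg v})\ge2^{-\omega}q^{\deg\mathcal D}.\]
Let $\deg\xi=D\ge1$. If $\deg\mathcal D'\ge D-1$, then $H^0(\mathcal D')$ maps onto the product of the residue fields in the support of $\xi$, so $\psi(\xi\cdot t)$ sums to zero over it. Otherwise $H^0(\mathcal D')$ has at most $q^D$ elements. Since $4^\omega\ll q^{(\deg\mathcal D)/2}$ and $\deg\mathcal D\ge n/2$, we obtain
\[|\langle\psi(\xi\cdot t)\rangle|\le4^\omega q^{D-\deg\mathcal D}\ll q^{D-n/4}.\]
There are at most $q^{2D}$ vectors $\xi$ of degree $D$, and $\sum_{D\le n/12}q^{3D-n/4}\ll1$.
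\end{proof}

\section{Moments of sums over primes}\label{moments}

This section and the next prove the following criterion.

\begin{thm}\label{criterion}
Fix $q$, $0\le\vartheta<1/2$, $0<\delta\le1$, $C_0\ge1$ and $A>0$. Let $\PP$ be any set of primes of degree at most $n$. Let $t\in\F_p^\PP$ and $N\in\mathbb R$ be random variables satisfying \eqref{sizes}, \eqref{twosided} and \eqref{mass}, for some real functions $Y_P$, $W^\pm_{K,P}$ of mean zero. Let $v_P$ be the mean of $Y_P^2$, and let $\sigma\ge1$ be any number with $|\sigma^2-\sum_Pv_P|\le C_0$. Then for $|x|\le A\sigma$,
\[\Prob(N\le x\sigma)=\Phi(x)+O(e^{-x^2/2}/\sigma).\]
\end{thm}

Below, $C$ denotes a constant which depends only on the fixed parameters and may change from line to line. Put $\gamma=1/2-\vartheta$ and $R=A+2$.

Expand a function on $\F_p^\PP$ as $F(t)=\sum_\xi\widehat F(\xi)\psi(\xi\cdot t)$, and define
\[\deg F=\max\{\deg\xi:\widehat F(\xi)\ne0\},\qquad\nm F=\max_\xi q^{\vartheta\deg\xi}|\widehat F(\xi)|.\]
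We have $\deg FG\le\deg F+\deg G$. If $F$ and $G$ depend on disjoint sets of coordinates, then $\nm{FG}=\nm F\nm G$. Hypothesis \eqref{mass} will be used only through the inequality
\begin{equation}\label{transfer}
|\langle F\rangle|\le C_0\nm F\qquad\text{if }\deg F\le\delta n.
\end{equation}

For $i\ge0$ set
\[r_i=2^ir_0,\qquad K_i=\frac{\delta n}{4r_i},\qquad H_i=r_i^{1-\gamma/2},\qquad m_i=\lceil10RH_i\rceil,\]
where $r_0$ is a fixed integer so large that
\begin{equation}\label{r0}
\sum_{i\ge0}\frac{m_i}{r_i}\le1\qquad\text{and}\qquad\sum_{i\ge0}e^{-m_i/2}\le\frac1{20}.
\end{equation}
The $i$th \emph{block} is $\PP_i=\{P\in\PP:K_{i+1}<\deg P\le K_i\}$. It is empty for large $i$, and
\[\sum_{P\in\PP_i}\frac1{|P|}\le\sum_{K_i/2<k\le K_i}\frac1k\le1.\]
Let $\mathcal L_i$ be the list of the $2i+3$ functions
\[Z_i=\sum_{P\in\PP_i}Y_P(t_P)\qquad\text{and}\qquad2^{i-j}\sum_{P\in\PP_i}W^\pm_{K_j,P}(t_P)\quad(0\le j\le i).\]
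Each has degree at most $K_i$. By \eqref{sizes}, each has summands bounded by $C_0|P|^{-1/2}$.

\begin{lem}\label{powers}
For $L\in\mathcal L_i$ and integers $l,r\ge0$, with the convention $0^0=1$,
\[\nm{Z_i^lL^r}\le C^{r+1}r^{(1-\gamma)r}\,l!\,(8R)^{-l}.\]
\end{lem}

\begin{proof}
Let $G_P$ be a complex function of $t_P$ of mean zero, bounded by $u=a|P|^{-1/2}$, where $a\ge1$. The constant Fourier coefficient of $e^{G_P}$ has modulus at most $\cosh u\le e^{u^2/2}$. The others have modulus at most $e^u-1$. With $v=a|P|^{-\gamma}$ we have
\[|P|^\vartheta(e^u-1)\le e^v-1\le\exp\big((2v)^{1/\gamma}\big),\]
where the last step is checked separately for $v\le1/2$ and $v\ge1/2$. As $1/\gamma\ge2$, it follows that $\nm{e^{G_P}}\le\exp((2a)^{1/\gamma}/|P|)$.

Multiplying over the block with $a=C_0(8R+r^\gamma)$, we get $\nm{e^{zZ_i+wL}}\le C^{r+1}$ for $|z|=8R$ and $|w|=r^\gamma$. Cauchy's estimate for the coefficient of $z^lw^r$, together with $r!\le r^r$, gives the lemma.
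\end{proof}

Let $E_m(w)=\sum_{l\le m}w^l/l!$, and define
\[S_j=\sum_{i\ge j}Z_i,\qquad\mathcal E_j(z)=\prod_{i\ge j}E_{m_i}(zZ_i).\]
The next lemma shows that the norm itself has Gaussian decay in the imaginary direction. This is why \eqref{mass} can take the place of independence.

\begin{lem}\label{decay}
If $|z|,|z'|\le R$ and $w=z+z'$, then $\nm{\mathcal E_j(z)\mathcal E_j(z')}\le C^{j+1}\big|e^{w^2\sigma^2/2}\big|$.
\end{lem}

\begin{proof}
The constant Fourier coefficient of $e^{wY_P}$ is $e^{w^2v_P/2}(1+O(|P|^{-3/2}))$. The other coefficients, multiplied by $|P|^\vartheta$, are $O(|P|^{-\gamma})$. So once $|P|$ exceeds a fixed bound, the norm is attained at the constant coefficient. For the remaining $P$ the norm is $O(1)$. In both cases,
\[\nm{e^{wY_P}}\le\big|e^{w^2v_P/2}\big|\exp(C|P|^{-3/2}).\]
The power series $E_m(zZ)E_m(z'Z)$ and $e^{wZ}$ in $Z$ agree up to degree $m$. By Lemma \ref{powers},
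\[\nm{E_{m_i}(zZ_i)E_{m_i}(z'Z_i)-e^{wZ_i}}\le\sum_{l>m_i}\frac{(2R)^l}{l!}\nm{Z_i^l}\ll4^{-m_i}.\]
Since $V_i=\sum_{P\in\PP_i}v_P$ is bounded, we conclude that
\[\nm{E_{m_i}(zZ_i)E_{m_i}(z'Z_i)}\le\big|e^{w^2V_i/2}\big|\exp\Big(C4^{-m_i}+C\sum_{P\in\PP_i}|P|^{-3/2}\Big).\]
Now multiply over $i\ge j$, and use $\sum_{i\ge j}V_i=\sigma^2+O(1+\log(n/K_j))=\sigma^2+O(j+1)$.
\end{proof}

We also need weights which control the blocks $i<j$. Put $U_i=\sum_{l\le m_i}(2RZ_i)^{2l}/l!^2$, so that $U_i\ge1$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{EU}
|E_{m_i}(zZ_i)|\le2U_i\qquad\text{for }|z|\le R.
\end{equation}
Set $\Omega_0=1$, and for $j\ge1$ set
\[\Omega_j=\Big(\prod_{i<j}2U_i\Big)\sum_{L\in\mathcal L_{j-1}}\Big(\frac L{H_{j-1}}\Big)^{r_j}.\]
This is nonnegative because $r_j$ is even.

\begin{lem}\label{omega}
We have $\nm{\Omega_j}\le C^{r_j}r_j^{-\gamma r_j/2}$ and $\deg\big(\Omega_j\mathcal E_j(z)\mathcal E_j(z')\big)\le\delta n$.
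\end{lem}

\begin{proof}
Lemma \ref{powers} and $\binom{2l}l\le4^l$ give $\nm{U_iL^r}\le C^{r+1}r^{(1-\gamma)r}$ for $L\in\mathcal L_i$. Use this with $r=0$ for $i<j-1$, and with $r=r_j$ for $i=j-1$. Since $H_{j-1}\ge\frac12r_j^{1-\gamma/2}$ and $j\le r_j$, the first claim follows. The powers of $L$ have degree at most $r_jK_{j-1}=\delta n/2$. The remaining factors have total degree at most $\sum_i2m_iK_i\le\delta n/2$, by \eqref{r0}.
\end{proof}

\section{Gaussian approximation}\label{gauss}

Call the $i$th block \emph{good} if $|L|\le H_i$ for all $L\in\mathcal L_i$. Empty blocks are good. Let $J$ be the least $j\ge0$ such that all blocks $i\ge j$ are good.

\begin{lem}\label{good}
On the event $J=j$, the following hold for $|z|\le R$:
\[|N-S_j|\le Cr_j,\qquad|e^{-zS_j}\mathcal E_j(z)-1|\le\tfrac1{10},\qquad|e^{-zS_j}\mathcal E_0(z)|\le2\Omega_j,\qquad\Omega_j\ge1.\]
\end{lem}

\begin{proof}
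By \eqref{twosided} with $K=K_j$,
\[|N-S_j|\le\sum_{i\ge j}2^{j-i}H_i+\frac{C_0n}{K_j}\ll r_j.\]
If $|w|\le m/10$, then $|e^{-w}E_m(w)-1|\le e^{|w|}e^{-m}e^{e|w|}\le e^{-m/2}$. This applies to $w=zZ_i$ and $m=m_i$ for all $i\ge j$, so the second bound follows from \eqref{r0}. If $j\ge1$, then block $j-1$ is not good, and hence $\Omega_j\ge\prod_{i<j}2U_i$. The last two bounds now follow from \eqref{EU}.
\end{proof}

\begin{lem}\label{local}
For $0<\lambda\le A$, $y\in\mathbb R$ and $j\ge0$,
\[\big\langle\Omega_j\mathbf 1_{J=j}\mathbf 1_{|S_j-y|\le1/2}\big\rangle\le C^{r_j}r_j^{-\gamma r_j/2}\,\frac{e^{-\lambda y+\lambda^2\sigma^2/2}}\sigma.\]
\end{lem}

\begin{proof}
Let $G=\int_{-1}^1e^{-zy}\mathcal E_j(z)\,ds$, where $z=\lambda/2+\ii s$. On the event in question, Lemma \ref{good} gives
\[|G|\ge e^{-A/4}\big(2\cos\tfrac12-\tfrac15\big)\ge e^{-A/4}.\]
So it suffices to bound $\langle\Omega_j|G|^2\rangle$. By Lemma \ref{omega} we may apply \eqref{transfer}. Since $\Omega_j$ and $G$ depend on disjoint sets of coordinates, Lemma \ref{decay} gives
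\[\langle\Omega_j|G|^2\rangle\le C^{j+1}\nm{\Omega_j}e^{-\lambda y}\int_{-1}^1\int_{-1}^1e^{(\lambda^2-(s-s')^2)\sigma^2/2}\,ds\,ds'.\]
The double integral is $O(e^{\lambda^2\sigma^2/2}/\sigma)$, and Lemma \ref{omega} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Let $0<\lambda\le A$ and $y\in\mathbb R$, and now write $z=\lambda+\ii s$. Fix a smooth even function $0\le\chi\le1$ which equals $1$ on $[-1/2,1/2]$ and is supported in $[-1,1]$. We approximate $\mathbf 1_{N>y}$ by
\[F=\frac1{2\pi}\int_{\mathbb R}\chi(s)e^{-zy}\mathcal E_0(z)\frac{ds}z.\]

The following observation will be used twice. Suppose that $\Psi$ is entire, $\Psi(0)=1$, and $|\Psi|\le M$ on $|z|\le R$. Put
\[k_\Psi(s)=\frac{\chi(s)\Psi(z)-1}z=\chi(s)\frac{\Psi(z)-1}z+\frac{\chi(s)-1}z.\]
The function $(\Psi(z)-1)/z$ is entire, and $\chi-1$ vanishes for $|s|\le1/2$. So Cauchy's estimates give, uniformly in $\lambda$,
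\begin{equation}\label{kernel}
\sup_s|k_\Psi(s)|+\int_{\mathbb R}|k_\Psi''(s)|\,ds\ll M.
\end{equation}
Also $k_\Psi(s)=-1/z$ for $|s|\ge1$.

We first compare $F$ with $\mathbf 1_{N>y}$ on the event $J=j$. Put $u=S_j-y$ and $\Psi(z)=e^{-zS_j}\mathcal E_0(z)$. By Lemma \ref{good} we may take $M=2\Omega_j$. If $|u|\ge1$, Perron's formula and two integrations by parts give
\[F-\mathbf 1_{u>0}=\frac{e^{\lambda u}}{2\pi}\int_{\mathbb R}k_\Psi(s)e^{\ii su}\,ds\ll\Omega_j\frac{e^{\lambda u}}{u^2}.\]
If $|u|\le1$, then since $\chi$ is even,
\[F=\frac1{2\pi}\int\chi(s)\frac{e^{zu}\Psi(z)-1}z\,ds+\frac1{2\pi}\int\frac{\lambda\chi(s)}{\lambda^2+s^2}\,ds\ll\Omega_j.\]
Moreover, by Lemma \ref{good}, $\mathbf 1_{N>y}=\mathbf 1_{u>0}$ unless $|u|\le Cr_j$. Altogether,
\[|F-\mathbf 1_{N>y}|\le C^{r_j}\Omega_j\frac{e^{\lambda u}}{1+u^2}\qquad\text{on the event }J=j.\]
Split this event according to the integer $l$ nearest to $u$, and apply Lemma \ref{local} with $y+l$ in place of $y$. We obtain
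\begin{equation}\label{first}
|\langle F\rangle-\Prob(N>y)|\le\frac{e^{-\lambda y+\lambda^2\sigma^2/2}}\sigma\sum_{j\ge0}C^{r_j}r_j^{-\gamma r_j/2}\sum_{l\in\mathbb Z}\frac1{1+l^2}\ll\frac{e^{-\lambda y+\lambda^2\sigma^2/2}}\sigma.
\end{equation}

Next we evaluate $\langle F\rangle$. This time take $\Psi(z)=e^{-z^2\sigma^2/2}\langle\mathcal E_0(z)\rangle$. It is entire and $\Psi(0)=1$. It is $O(1)$ on $|z|\le R$, by \eqref{transfer} and Lemma \ref{decay} with $z'=0$. Since
\[1-\Phi(y/\sigma)=\frac1{2\pi}\int_{\mathbb R}e^{-zy+z^2\sigma^2/2}\frac{ds}z,\]
the bound \eqref{kernel} gives
\begin{equation}\label{second}
\langle F\rangle-(1-\Phi(y/\sigma))=\frac1{2\pi}\int_{\mathbb R}k_\Psi(s)e^{-zy+z^2\sigma^2/2}\,ds\ll\frac{e^{-\lambda y+\lambda^2\sigma^2/2}}\sigma.
\end{equation}

For $0<x\le A\sigma$, take $y=x\sigma$ and $\lambda=x/\sigma$ in \eqref{first} and \eqref{second}. This proves the theorem for such $x$. The hypotheses also hold for $-N$, which gives the required estimate for $\Prob(N<x\sigma)$ when $-A\sigma\le x<0$. Taking limits from the right gives it for $\Prob(N\le x\sigma)$ when $-A\sigma\le x\le0$.
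\end{proof}

\section{Proof of the main results}\label{proof}

\begin{proof}[Proof of Proposition \ref{prop} and Theorem \ref{mainthm}]
Lemma \ref{sandwich} gives \eqref{sizes} and \eqref{twosided}, and Proposition \ref{masspoly} gives \eqref{mass}. By \eqref{vP} and the count of primes of each degree, $\sum_Pv_P=\sigma_\phi^2+O(1)$. Theorem \ref{criterion} now yields Proposition \ref{prop}. Theorem \ref{mainthm} is the case in which every $\phi_h$ is the characteristic function of $\I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $A=1$. The upper bound in (a) follows from the theorem for $|x|\le\sigma$, and then by monotonicity for $|x|>\sigma$. The values of $N^*$ lie in a translate of $\sigma^{-1}\mathbb Z$. So its distribution function is constant on an open interval of length $1/\sigma$ inside $[-1,1]$. On this interval $\Phi$ increases by $\gg1/\sigma$, which gives the lower bound.

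The estimate in (b) follows from $1-\Phi(x)\asymp e^{-x^2/2}/(1+x)$, and it shows that $x_0=o(\sigma)$ is sufficient. Conversely, suppose that $x_0\ge c\sigma$ along a subsequence, with $c>0$. The numerator is constant on an open interval of length $1/\sigma$ inside $[c\sigma/2,c\sigma]$. Since $\Phi'(x)\ge x(1-\Phi(x))$, the denominator changes by a factor of at least $e^{c/2}$ across that interval. So the ratio cannot tend to $1$ uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
The lower bound follows from integrality, as above. For the upper bound we may assume that $\sigma$, and hence $n$, is large. Put $\sigma_1^2=\sum_{P\in\PP}v_P$. By \eqref{vP}, $\sigma^2-\sigma_1^2$ is, up to $O(1)$, the contribution of the poles, which are missing from $\PP$.

There are at most $n+2$ poles, so those of degree above $K=\log_qn$ contribute $O(1)$. By Lemma \ref{variance}, the others contribute
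\[\ll\sum_{k\le K}k\min(\rho,1/k)^2\ll1+\log(1+K\rho).\]
This is bounded if $\rho\le1/K$. If $\rho>1/K$, it is $O(\log\log n)$, while $\sigma^2\gg\log n$ by Lemma \ref{variance}. In both cases $\sigma_1^2=\sigma^2+O(\sigma)$.

By Lemma \ref{sandwich} and Proposition \ref{massrat}, Theorem \ref{criterion} applies with $\sigma_1$. Since $\Phi(x\sigma/\sigma_1)=\Phi(x)+O(1/\sigma)$ uniformly in $x$, the first assertion follows.

Every Artin--Schreier cover has a model $C_f$ with $f\in\mathcal F_{\mathcal D}$ for a unique $\mathcal D$, and $\mathcal D$ determines its genus and its $p$-rank. The $f\in\mathcal F_{\mathcal D}$ giving one cover form a coset of the group $\{z^p-z:z\in H^0(\lfloor\mathcal D/p\rfloor)\}$. So the uniform measure on each family in the second assertion is an average of the measures coming from the sets $\mathcal F_{\mathcal D}$, all with the same $n$. The upper bound is preserved by averaging.
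\end{proof}

It remains to justify the claim that Theorem \ref{mainthm} fails for $\tau=1/2$. The polynomials in the next statement are $(1/2,1/2)$-random for large $d$, but their variance is doubled.

\begin{prop}\label{odd}
Let $p$ and $d$ be odd, and let $f$ be uniform among the odd polynomials in $\mathcal F_d'$. Then the conclusion of Theorem \ref{mainthm} holds with $\sqrt2\,\sigma$ in place of $\sigma$.
\end{prop}

\begin{proof}
Let $P^*$ be the prime whose roots are the negatives of those of $P$. Then $t_{P^*}=-t_P$. In the proof of Lemma \ref{sandwich}, the functions $\phi_h$ and $\phi_h^\pm$ do not depend on $h$ in the present case. Hence \eqref{Lambda} is even in $t_P$, and $P$ and $P^*$ contribute equally.

If $P=P^*\ne X$, then $t_P=0$, the degree $k$ of $P$ is even, and its roots satisfy $x^{q^{k/2}}=-x$. There are $(q^{k/2}+O(q^{k/6}))/k$ such primes of each even degree $k$. Their total contribution to $\sum_{\deg P\le K}\Lambda_P(\phi^\pm)$ is therefore
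\[-(p-1)\sum_{2k\le K}b_1(2k)+O(1)=O(1).\]

Let $\PP'\subset\PP$ contain one prime from each pair $P\ne P^*$. Then \eqref{sizes} and \eqref{twosided} hold for $\PP'$ with the functions $2Y_P$ and $2W^\pm_{K,P}$, and $\sum_{P\in\PP'}4v_P=2\sigma^2+O(1)$. As $x$ runs over the roots of the primes in $\PP'$, the powers $x^{2p}$ are distinct. So Lemma \ref{count}(a) holds for $\PP'$ with windows of common difference $2p$. The odd indices below $d$ and prime to $p$ are all $1/2$-free. Dividing them into such windows, the proof of Proposition \ref{masspoly} with $\tau=0$ gives \eqref{mass} for $\PP'$. Now apply Theorem \ref{criterion}.
\end{proof}

\begin{rem}
The subgroups in the definition of a free index cannot be ignored either. Let $q=p^r$, and let $f$ be uniform among the polynomials of degree $d$ over $\F_p$. The angles of $C_f$ over $\F_q$ are $r$ times its angles over $\F_p$. Proposition \ref{prop} over $\F_p$, applied to $\phi_h(\theta)=\mathbf 1_\I(r\theta)$, then gives a Gaussian law with variance $r\sigma^2+O(1)$.
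\end{rem}

\begin{thebibliography}{99}

\bibitem{abr} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, \emph{The Fyodorov--Hiary--Keating conjecture. I}, arXiv:2007.00988.

\bibitem{bkk} L. Bary-Soroker, D. Koukoulopoulos and G. Kozma, \emph{Irreducibility of random polynomials: general measures}, Invent. Math. 233 (2023).

\bibitem{bdfl} A. Bucur, C. David, B. Feigon and M. Lal\'in, \emph{Statistics for ordinary Artin--Schreier covers and other $p$-rank strata}, Trans. Amer. Math. Soc. 368 (2016); arXiv:1304.7876.

\bibitem{bdfls} A. Bucur, C. David, B. Feigon, M. Lal\'in and K. Sinha, \emph{Distribution of zeta zeroes of Artin--Schreier covers}, Math. Res. Lett. 19 (2012); arXiv:1111.4701.

\bibitem{entin} A. Entin, \emph{On the distribution of zeroes of Artin--Schreier $L$-functions}, Geom. Funct. Anal. 22 (2012).

\bibitem{ep} A. Entin and N. Pirani, \emph{Local statistics for zeros of Artin--Schreier $L$-functions}, arXiv:2107.02131.

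\bibitem{fr} D. Faifman and Z. Rudnick, \emph{Statistics of the zeros of zeta functions in families of hyperelliptic curves over a finite field}, Compos. Math. 146 (2010).

\bibitem{fjl} A. Florea, E. Jones and M. Lal\'in, \emph{Moments of Artin--Schreier $L$-functions}, arXiv:2306.16487.

\bibitem{hh} M. V. Hagen and W. Heap, \emph{Asymptotics in Selberg's central limit theorem}, arXiv:2612.30998.

\bibitem{harper} A. J. Harper, \emph{Sharp conditional bounds for moments of the Riemann zeta function}, arXiv:1305.4618.

\bibitem{hpx} J. He, H. T. Pham and M. W. Xu, \emph{Universality for low degree factors of random polynomials over finite fields}, arXiv:2201.06156.

\bibitem{heintz} J. Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983).

\bibitem{hs} J. Heintz and C. P. Schnorr, \emph{Testing polynomials which are easy to compute}, Proc. 12th ACM Symposium on Theory of Computing (1980).

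\bibitem{hughes} S. D. Hughes, \emph{Sharp tails for arguments of Dirichlet $L$-functions}, arXiv:2611.29424.

\bibitem{kr} P. Kurlberg and Z. Rudnick, \emph{The fluctuations in the number of points on a hyperelliptic curve over a finite field}, J. Number Theory 129 (2009).

\bibitem{M} H. L. Montgomery, \emph{Ten lectures on the interface between analytic number theory and harmonic analysis}, CBMS Regional Conference Series 84, Amer. Math. Soc., 1994.

\bibitem{rs} M. Radziwi\l\l{} and K. Soundararajan, \emph{Moments and distribution of central $L$-values of quadratic twists of elliptic curves}, Invent. Math. 202 (2015).

\bibitem{tsang} K.-M. Tsang, \emph{The distribution of the values of the Riemann zeta-function}, Ph.D. thesis, Princeton University, 1984.

\end{thebibliography}

\end{document}
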